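\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\ar}{ar}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\begin{document}
\title{Sharp entropy bounds for triangulated and flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a discrete counterpart of Katok's minimal entropy theorem. The universal cover of a triangulation of mean degree $q$ of a closed surface of genus $g\geq2$ has a growth rate $\lambda$ with $\lambda+\lambda^{-1}\geq q-4$, and equality holds exactly if all degrees are equal. The corresponding statement holds for maps whose faces have any fixed even number of sides.

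We also show that if a length metric of volume entropy $h$ on such a surface is covered by $n$ balls of radius $\rho$, then $n\sinh^2(h\rho)\geq 3g-3$. This is optimal in every genus. For flat surfaces we obtain asymptotically sharp lower bounds for the entropy, and lower bounds of the right order for the Hausdorff dimension of the Gromov boundary.
\end{abstract}
\maketitle

\section{Introduction}
The volume entropy $h$ of a closed surface of genus $g\geq 2$ is the exponential growth rate of its universal cover. Dankwart \cite{Dan} proved that it is a proper function on the moduli space of flat surfaces of area $1$. This leads to the question of how small the entropy can be, and for which surfaces. Since $h$ scales like an inverse length, the size of the surface has to be fixed. We consider three measures of size:
\begin{enumerate}[(1)]
\item The area.
\item The lengths of the edges of a cell decomposition.
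\item The \textit{packing density} $\rho$ of a finite set $P$, that is, the largest distance from a point of the surface to $P$.
\end{enumerate}
If $P$ is the singular set of a flat surface, then $h\rho$ is comparable to the Hausdorff dimension of the Gromov boundary \cite{Dan}.

For the area, Katok \cite{Kat} showed that $h^2\cdot\mathrm{area}\geq4\pi(g-1)$ for Riemannian metrics, with equality in constant curvature. We prove sharp inequalities for the other two measures of size. They need no assumption on the curvature, and the extremal objects are the regular tessellations of the hyperbolic plane with their graph metrics.

Let $K$ be a cell decomposition of the surface and let $\lambda(K)$ be the growth rate of balls in the $1$-skeleton of its universal cover. Let $\lambda(p,q)$ be the growth rate of the tessellation by $p$-gons with $q$ of them at each vertex. It is given by an equation which makes sense for real $q$, see Section \ref{sectreg}. For instance, $\lambda+\lambda^{-1}$ equals $q-4$, $q-2$ and $q-1$ for $p=3$, $4$ and $6$ respectively.

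\begin{Thm*}[Theorem \ref{thmmaps}]
Let $p=3$ or let $p\geq4$ be even. If all faces of $K$ have $p$ sides and the mean degree of the vertices is $q$, then
$$\lambda(K)\geq\lambda(p,q).$$
Equality holds if and only if all vertices have the same degree.
\end{Thm*}

As $p\to\infty$ the right-hand side tends to $q-1$, which is the bound of Alon, Hoory and Linial \cite{AHL} for the universal covering tree of a graph. Their proof counts non-backtracking walks. On a surface such walks need not be geodesic or have distinct endpoints, so it does not carry over. Comparison theorems for the growth of planar tessellations were proved by Keller and Peyerimhoff \cite{KP}. These exclude a cut locus and require control of the curvature on every sphere. Here only the numbers of vertices and faces are known, and vertices of any degree may occur.

For triangles we prove the underlying inequality with arbitrary edge lengths. Put
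$$Q_h(a,b,c):=\coth\tfrac{ha}2\coth\tfrac{hb}2+\coth\tfrac{hb}2\coth\tfrac{hc}2+\coth\tfrac{hc}2\coth\tfrac{ha}2-1 .$$

\begin{Thm*}[Theorem \ref{thmtriang}, Theorem \ref{thmcover}]
Let $S$ be a closed oriented surface of genus $g\geq2$ with a length metric of volume entropy $h$.
\begin{enumerate}[(1)]
\item Every triangulation of $S$ satisfies
$$\sum_{T}\frac1{Q_h(a_T,b_T,c_T)}\geq 2g-2,$$
where $a_T,b_T,c_T$ are the side lengths of the triangle $T$.
\item If $S$ is covered by $n$ closed balls of radius $\rho$, then
$$n\sinh^2(h\rho)\geq 3g-3 .$$
\end{enumerate}
Whenever $n$ divides $12(g-1)$, there is a metric for which equality holds in (2), and in (1) for a triangulation with $n$ vertices.
\end{Thm*}

The first part can be seen as a closed-surface version of the curvature-free $\log(2k-1)$ theorem for free groups \cite{BM}. The case $n=1$ of the second part determines, in every genus, the least product of entropy and radius. It is $\frac12\arcosh(6g-5)$. The classical estimate through the growth of the fundamental group \cite[Chapter 5]{Gro2} cannot give more than $\frac12\log(4g-1)$.

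For flat surfaces the Euclidean shape of the triangles improves the bound.

\begin{Thm*}[Theorem \ref{thmflat}]
Let $S$ be a flat surface of area $1$ and mean cone angle $2\pi(k+1)$, and let $\rho$ be the packing density of its singularities. Then
$$\sqrt3\,h\rho\geq\arcosh(1+3k),\qquad h^2\geq(\sqrt3-o(1))(g-1)\log^2k,$$
where $o(1)$ depends only on $k$ and tends to $0$ as $k\to\infty$. The Hausdorff dimension of the Gromov boundary is at least $\arcosh(1+3k)/(\sqrt3\log2)$.
\end{Thm*}

Colognese and Pollicott \cite{CP} conjectured that, in a stratum of unit area translation surfaces whose zeros all have order $k$, the entropy is minimized by the surfaces tiled by equilateral triangles with all vertices singular. These surfaces attain both displayed bounds asymptotically as $k\to\infty$. We do not prove the conjecture itself, and we do not obtain the sharp growth bound for faces with an odd number $p\geq5$ of sides.

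The proofs evaluate the Euler cocycle of the circle on Patterson measures. This idea goes back to Gromov's smoothing technique \cite{Gro1} and to Besson, Courtois and Gallot \cite{BCG1,BCG2}, who bound the resulting $2$-form pointwise and so recover Katok's inequality. The new ingredient is the exact maximum of the cocycle on a whole polygon, together with a description of the maximizers.

Section \ref{sectprel} fixes notation and states the known results that we use. Section \ref{secteuler} contains the inequalities for a single polygon. They are summed over a cell decomposition in Section \ref{sectmaps}. Section \ref{sectpack} treats the packing density, flat surfaces and branched coverings.

\section{Preliminaries about entropy, maps and Wulff's inequality}\label{sectprel}

\subsection{Entropy and maps}
\textbf{Convention:} $X$ is a closed oriented surface of genus $g\geq2$, and $\Gamma$ is the deck group of its universal cover $\tilde X$. A \textit{metric surface} $S$ is $X$ together with a length metric which induces its topology.

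The \textit{critical exponent} of an invariant metric $d$ on a $\Gamma$-set is the infimum of all $s>0$ for which $\sum_{\gamma\in\Gamma}e^{-sd(o,\gamma o)}$ converges. It does not depend on the point $o$, and it equals the exponential growth rate of the number of $\gamma$ with $d(o,\gamma o)\leq R$. The \textit{entropy} $h(S)$ is the critical exponent of the lifted length metric on the universal cover $\tilde S$. It is finite.

A \textit{map} $K$ is a finite graph embedded in $X$ whose complementary regions, the \textit{faces}, are discs. Loops and multiple edges are allowed, and the sides of a face are counted with multiplicity. A \textit{triangulation} is a map whose faces all have three sides. If $K$ has $n$ vertices of mean degree $q$ and $p_D$ is the number of sides of the face $D$, then
\begin{equation}\label{eqeuler}
\sum_Dp_D=qn,\qquad \sum_D(p_D-2)=2n+4g-4 .
\end{equation}
Let $\tilde K$ be the lift of $K$ to $\tilde X$ and $\tilde V$ its vertex set. The \textit{growth rate} $\lambda(K)$ is the limit of $|B(r)|^{1/r}$, where $B(r)\subset\tilde V$ is a ball of radius $r$ in the graph metric. Thus $\log\lambda(K)$ is the critical exponent of this metric.

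\subsection{Regular tessellations}\label{sectreg}
For $0<t<1$ and $m\geq2$ put
$$\theta_3(t):=\frac{t}{1+4t+t^2},\qquad \theta_{2m}(t):=\frac{t-t^m}{(1+t)(1-t^m)} .$$
The function $\theta_p$ increases strictly from $0$ to $(p-2)/2p$. For even $p$ this follows from $1-2\theta_{2m}(e^{-s})=\tanh(s/2)/\tanh(ms/2)$. For real $q>2p/(p-2)$ we define $\lambda(p,q)>1$ by
$$q\cdot\theta_p\big(1/\lambda(p,q)\big)=1 .$$
By \eqref{eqeuler}, the mean degree of a map on $X$ with $p$-gonal faces lies in this range.

If all faces of $K$ have $p$ sides and all vertices have degree $q$, then $\tilde K$ is the corresponding regular tessellation of the hyperbolic plane. Its growth series is $1/(1-q\theta_p(t))$, see \cite{FP} and \cite[formulas (1), (2)]{BC}. So $\lambda(K)=\lambda(p,q)$ in this case. Such maps exist whenever the numbers allow it.

\begin{Prop}[\cite{EEK}]\label{propeek}
Let $p,q\geq3$, and let $n,E,F$ be positive integers with $n-E+F=2-2g$ and $pF=2E=qn$. Then $X$ carries a map with $n$ vertices, all of degree $q$, whose faces all have $p$ sides.
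\end{Prop}

\subsection{Wulff's inequality}
Let $H\subset\R^2$ be a convex polygon with the origin in its interior. Write $|H|$ for its area and $\sigma_H(v)=\max_{a\in H}\langle a,v\rangle$ for its support function.

\begin{Prop}\label{propwulff}
A closed Lipschitz curve $\Phi:[0,1]\to\R^2$ of signed area $\mathcal A$ satisfies
$$4|H|\mathcal A\leq L^2,\qquad\text{where } L=\int_0^1\sigma_H(-\Phi')\,dx .$$
If equality holds and $\mathcal A>0$, then $\Phi$ runs once, monotonically and counterclockwise, around a convex polygon. The sides of this polygon point along the inner normals of the sides of $H$, and their lengths are proportional to the lengths of those sides.
\end{Prop}
\begin{proof}
This is the classical inequality, and we only recall the passage from sets to curves. Let $W$ be $H$ turned counterclockwise by a right angle. For a set $E$ of finite perimeter let $\mathrm{per}(E)$ be the boundary integral of $\sigma_W$ evaluated on the outer normal. Then $4|W||E|\leq\mathrm{per}(E)^2$, with equality for $|E|>0$ only if $E$ is homothetic to $W$ \cite{FM}. Let $E_j$ be the set where the winding number of $\Phi$ is at least $j$. We have $\mathcal A\leq\sum_{j\geq1}|E_j|$, and the coarea formula gives $\sum_{j\in\Z}\mathrm{per}(E_j)\leq L$. The inequality follows. In the case of equality the winding number is the indicator function of a homothetic copy $E$ of $W$, and $L=\mathrm{per}(E)$. So $\Phi$ traces $\partial E$ and nothing else, without backtracking.
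\end{proof}

\section{Boundary measures and the Euler area of polygons}\label{secteuler}
In this section $K$ is a map whose faces have at least three sides, and $d$ is an invariant metric on $\tilde V$ with finite critical exponent $h$. We show the following.
\begin{enumerate}[(1)]
\item Each face has an \textit{Euler area}, and these areas add up to $4g-4$.
\item The Euler area of a triangle with sides $a,b,c$ is at most $2/Q_h(a,b,c)$.
\item For even $p$, the Euler area of a $p$-gon with sides at most $1$ is at most $p-2-2p\theta_p(e^{-h})$.
\end{enumerate}

\subsection{The Euler area}
Choose an auxiliary hyperbolic metric on $X$. This identifies $\tilde X$ with $\Hy^2$, and $\Gamma$ acts on the circle $\partial\Hy^2$. The first lemma is a weak form of Patterson's construction \cite{Pat}.

\begin{Lem}\label{lemmeasure}
There are nonzero finite measures $\mu_v$, $v\in\tilde V$, on $\partial\Hy^2$ such that $\mu_{\gamma v}=\gamma_*\mu_v$ and $\mu_v\geq e^{-hd(v,w)}\mu_w$ for all $\gamma,v,w$.
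\end{Lem}
\begin{proof}
Fix $o\in\tilde V$ and $\xi_0\in\partial\Hy^2$. For $s>h$ put
$$\mu_v^s:=\sum_\gamma e^{-sd(v,\gamma o)}\delta_{\gamma\xi_0}\Big/\sum_\gamma e^{-sd(o,\gamma o)} .$$
These measures have both properties with $s$ in place of $h$. The mass of $\mu^s_v$ lies between $e^{-sd(o,v)}$ and $e^{sd(o,v)}$. Take weak limits along a diagonal sequence $s\to h$.
\end{proof}

Let $\nu_v$ be $\mu_v$ divided by its mass. Cut the circle at a point, so that it becomes linearly ordered, and put
$$\omega(\nu,\nu'):=\iint\operatorname{sgn}(\eta-\xi)\,d\nu(\xi)\,d\nu'(\eta).$$

\begin{Def}
The \textit{Euler area} of a face $D$ of $\tilde K$ with vertices $v_1,\dots,v_p$ in positive order is $\Omega(D):=\sum_{i\in\Z/p}\omega(\nu_{v_i},\nu_{v_{i+1}})$.
\end{Def}

\begin{Lem}\label{lemsum}
The Euler area is $\Gamma$-invariant, and its sum over the faces of $K$ is $4g-4$. In particular $h>0$.
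\end{Lem}
\begin{proof}
Since $\omega$ is antisymmetric, $\Omega$ is additive when a face is cut along a diagonal. So we may assume that $K$ is a triangulation.

Let $\ar(x,y,z)$ be the signed area of the geodesic triangle with vertices $x,y,z\in\Hy^2\cup\partial\Hy^2$. It is a bounded, alternating, invariant cocycle, and it keeps these properties when it is extended to triples of probability measures by integration. For points of the circle,
$$\ar(\xi,\eta,\zeta)=\pi\big(\operatorname{sgn}(\eta-\xi)+\operatorname{sgn}(\zeta-\eta)+\operatorname{sgn}(\xi-\zeta)\big).$$
Hence $\pi\Omega(D)=\ar(\nu_{v_1},\nu_{v_2},\nu_{v_3})$, which is invariant.

Put $b(v,w):=\ar(v,w,\nu_w)+\ar(v,\nu_w,\nu_v)$, where points stand for Dirac measures. This function is invariant. The cocycle identity gives $b(w,v)=-b(v,w)$ and
$$\ar(v_1,v_2,v_3)-\pi\Omega(D)=b(v_1,v_2)+b(v_2,v_3)+b(v_3,v_1).$$
In the sum over the faces of $K$ the right-hand sides cancel. Straightening the triangles is a self-map of $X$ of degree one, so the terms $\ar(v_1,v_2,v_3)$ add up to the hyperbolic area $\pi(4g-4)$.

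If $h$ were $0$, all $\nu_v$ would coincide and every Euler area would vanish.
\end{proof}

We now pass to functions on an interval. Let $\xi:[0,1]\to\partial\Hy^2$ be the quantile function of $\nu_o$ and put $f_v:=(d\mu_v/d\nu_o)\circ\xi$. Each $f_v$ is bounded between positive constants, and $f_v\geq e^{-hd(v,w)}f_w$ almost everywhere. For a face with vertices $v_1,\dots,v_p$ write $f_i=f_{v_i}$ and
$$M_i:=\int_0^1f_i\,dx,\qquad F_i(x):=\frac1{M_i}\int_0^xf_i .$$
The map $\xi$ sends $dF_i$ to $\nu_{v_i}$. On an interval which is sent to an atom all $f_i$ are constant, so pairs of points in this interval contribute nothing to $\omega$. Therefore
\begin{equation}\label{eqomega}
\Omega=\sum_{i\in\Z/p}\omega_i,\qquad \omega_i=\int_0^1(F_i\,dF_{i+1}-F_{i+1}\,dF_i).
\end{equation}

For the rest of the section, $f_1,\dots,f_p$ are arbitrary measurable functions on $[0,1]$ bounded between positive constants, and $\Omega$ is defined by \eqref{eqomega}. We ignore null sets and regard each $F_i$ also as a homeomorphism of $\R/\Z$. The following notion describes the cases of equality.

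\begin{Def}
The functions $f_1,\dots,f_p$ \textit{have angle} $\theta$ if for every $i$ the sets $I_i^+:=\{f_{i+1}>f_i\}$ and $I_i^-:=\{f_{i-1}>f_i\}$ are nonempty proper arcs of $\R/\Z$, and their initial points $x_i^+,x_i^-$ satisfy $F_i(x_i^-)-F_i(x_i^+)\equiv\theta \pmod 1$.
\end{Def}

\subsection{Triangles}
\begin{Prop}\label{proptriangle}
Let $p=3$ and suppose that $f_i\geq t_{ij}f_j$ for $i\neq j$, where $t_{ij}=t_{ji}\in(0,1)$. With $\kappa_{ij}=(1+t_{ij})/(1-t_{ij})$ we have
$$\Omega\leq\frac2{\kappa_{12}\kappa_{23}+\kappa_{23}\kappa_{31}+\kappa_{31}\kappa_{12}-1}.$$
If all $t_{ij}$ equal $t$, the bound is $1-6\theta_3(t)$, and equality implies that the functions have angle $\theta_3(t)$.
\end{Prop}
\begin{proof}
The plane curve $\Phi=(F_1-F_3,F_2-F_3)$ is closed, and by \eqref{eqomega} its signed area is $\Omega/2$. The normalized densities satisfy $F_i'\geq s_{ij}F_j'$ with $s_{ij}=t_{ij}M_j/M_i$. Integration shows that $s_{ij}\leq1$. If $s_{ij}=1$, then $F_i=F_j$ and $\Omega=0$. So assume that all $s_{ij}<1$, and put
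$$u_{ij}:=\frac{s_{ij}}{1-s_{ij}},\qquad a^{ij}:=\frac{e_i-s_{ij}e_j}{1-s_{ij}}=e_i+u_{ij}(e_i-e_j),$$
where $e_1,e_2,e_3$ is the standard basis of $\R^3$. The six points $a^{ij}$ lie in the plane $a_1+a_2+a_3=1$, on which we use the coordinates $(a_1,a_2)$. They are obtained by extending each side of the triangle $\Delta=e_1e_2e_3$ beyond both ends. Let $H$ be their convex hull. It contains the origin $e_3$ in its interior.

Write $F'=(F_1',F_2',F_3')$. Every $a\in H$ satisfies
$$0\leq\langle a,F'\rangle=F_3'+\langle(a_1,a_2),\Phi'\rangle .$$
Thus $\sigma_H(-\Phi')\leq F_3'$, and $F_3'$ has integral $1$. Since $|\Delta|=1/2$, Proposition \ref{propwulff} gives
\begin{equation}\label{eqhex}
\Omega\leq|\Delta|/|H| .
\end{equation}

It remains to estimate $|H|$. The three lines through the sides of $\Delta$ cut the plane into seven regions. Let $\{i,j,k\}=\{1,2,3\}$. In the region beyond the vertex $e_i$, the polygon $H$ contains the triangle $e_ia^{ij}a^{ik}$, of area $u_{ij}u_{ik}|\Delta|$. In the region beyond the opposite side it contains the quadrilateral $e_ja^{ji}a^{ki}e_k$, of area $((1+u_{ji})(1+u_{ki})-1)|\Delta|$. Hence
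$$\frac{|H|}{|\Delta|}\geq1+\sum_{i<j}(u_{ij}+u_{ji})+\sum_i(u_{ij}u_{ik}+u_{ji}u_{ki}).$$
Put $\bar u_{ij}=t_{ij}/(1-t_{ij})$. From $s_{ij}s_{ji}=t_{ij}^2$ we get $(1-s_{ij})(1-s_{ji})\leq(1-t_{ij})^2$. So $u_{ij}u_{ji}\geq\bar u_{ij}^2$, with equality only if $M_i=M_j$. We apply the inequality between arithmetic and geometric means to each bracket and use $\kappa_{ij}=1+2\bar u_{ij}$:
$$\frac{|H|}{|\Delta|}\geq1+2\sum_{i<j}\bar u_{ij}+2\sum_i\bar u_{ij}\bar u_{ik}=\frac{\kappa_{12}\kappa_{23}+\kappa_{23}\kappa_{31}+\kappa_{31}\kappa_{12}-1}2 .$$
Together with \eqref{eqhex} this proves the inequality. For $t_{ij}=t$ the bound equals $(1-t)^2/(1+4t+t^2)=1-6\theta_3(t)$.

Suppose now that $t_{ij}=t$ and that equality holds. Then the $M_i$ are equal, all $u_{ij}$ equal $u=t/(1-t)$, and $H$ is a hexagon with vertices $a^{ij}$. Moreover $\sigma_H(-\Phi')=F_3'$, and $\Phi$ is the hexagon described in Proposition \ref{propwulff}. So $\R/\Z$ splits into six arcs, and on each of them $F'$ is orthogonal to both endpoints of one side of $H$.

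Let $r_i\in\R^3$ have the entry $1$ at place $i$ and $t$ elsewhere. Let $r_i'$ have the entry $t$ at place $i$ and $1$ elsewhere. For the side $a^{ji}a^{ki}$ the vector $F'$ is a multiple of $r_i$, and for the side $a^{ij}a^{ik}$ it is a multiple of $r_i'$. Denote the integrals of $F'$ over these two arcs by $\alpha_ir_i$ and $\beta_ir_i'$. Modulo $(1,1,1)$ they equal $(1-t)\alpha_ie_i$ and $-(1-t)\beta_ie_i$. The two sides of $H$ have lengths in the ratio $1+u:u$, so $\beta_i=t\alpha_i$. As $\Phi$ is closed, the $\alpha_i$ have a common value $\alpha$, and $F_1(1)=1$ gives $\alpha(1+4t+t^2)=1$.

Since $\Phi$ turns counterclockwise, the arcs occur in the cyclic order $r_1,r_3',r_2,r_1',r_3,r_2'$. The set $I_1^+$ consists of the arcs $r_2,r_1'$, and $I_1^-$ consists of the arcs $r_1',r_3$. Between their initial points lies the arc $r_2$, on which $F_1$ increases by $\alpha t=\theta_3(t)$. The other two indices follow by cyclic symmetry.
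\end{proof}

\subsection{Polygons with an even number of sides}
Let $p=2m\geq4$ and $0<t<1$. Write $[j]=1+t+\dots+t^{j-1}$ and
$$w^*:=(1,1,t,t,\dots,t^{m-1},t^{m-1})\in\R^p .$$

\begin{Lem}\label{lemmajor}
Let $\varphi_i>0$, $i\in\Z/p$, be numbers with $\varphi_{i\pm1}\geq t\varphi_i$ and $\sum\varphi_i=[m]$. Put $w_i=\varphi_i+\varphi_{i+1}$. Then $\sum_i(w_i-s)_+\leq\sum_i(w_i^*-s)_+$ for every real $s$.
\end{Lem}
\begin{proof}
The vectors $w$ and $w^*$ have the same sum. So it suffices to show, for $1\leq r<p$, that the sum of any $r$ entries of $w$ is at most the sum of the first $r$ entries of $w^*$.

Let $a_1\geq\dots\geq a_p$ be the numbers $\varphi_i$ in decreasing order, and put $a_0=a_1$ and $a_{p+1}=a_p$. A nonempty set of at most $p-2$ vertices of a $p$-cycle has two neighbours outside itself. Hence $a_{j+2}\geq ta_j$ for $1\leq j\leq p-2$, and by monotonicity also for $j=0$ and $j=p-1$. At most $r-1$ vertices of the cycle belong to two of $r$ given sides. So the sum of $r$ entries of $w$ is at most
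$$T_r:=2(a_1+\dots+a_{r-1})+a_r+a_{r+1}.$$

If positive numbers $c_1,\dots,c_m$ satisfy $c_{j+1}\geq tc_j$, then the first $j$ of them make up at most the fraction $[j]/[m]$ of their sum. For $c_j=a_{2j-1}+a_{2j}$ this gives $a_1+\dots+a_{2j}\leq[j]$, and hence $T_{2j-1}\leq[j-1]+[j]$. For $c_j=a_{2j-2}+a_{2j-1}+a_{2j}+a_{2j+1}$ it gives $T_{2j}\leq2[j]$. These bounds are the partial sums of $w^*$.
\end{proof}

\begin{Prop}\label{propeven}
Let $p=2m\geq4$ and suppose that $f_{i\pm1}\geq tf_i$ for all $i\in\Z/p$. Then
$$\Omega\leq p-2-2p\,\theta_p(t),$$
and equality implies that the functions have angle $\theta_p(t)$.
\end{Prop}
\begin{proof}
Put
$$\tau:=\frac{1-t}{1+t},\qquad B:=\frac\tau{1-t^m},\qquad A:=t^mB .$$
Then $B-A=\tau$, $A+B=1-2\theta_p(t)$ and $B(1+t)[m]=1$. We consider the functions
$$y_i:=F_i-F_{i+1}+\tfrac12(A+B-\omega_i)$$
on $\R/\Z$. Their sum is the constant $Y=\frac12(p(A+B)-\Omega)$, and the asserted inequality is equivalent to $Y\geq1$.

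Divide $[A,B]$ into the intervals $J_j=[Bt^{j+1},Bt^j]$, $0\leq j<m$. Let $b_j(y)\in[0,1]$ be the fraction of $J_j$ which lies below $y$, and put $\Lambda=\sum_jb_j$. This is a concave, piecewise linear function on $[A,B]$. Let $\bar\Lambda$ be its mean value on $[A,B]$. We estimate $\Lambda(y_i)$ from below for each fixed side, and from above for each fixed point of $\R/\Z$.

\textit{Step 1: a fixed side.} Let $P_i$ be the probability measure proportional to $(f_i+f_{i+1})\,dx$. We claim that $y_i$ takes values in $[A,B]$ and that
\begin{equation}\label{eqside}
\int\Lambda(y_i)\,dP_i\geq\bar\Lambda .
\end{equation}
Integration by parts shows that $F_i-F_{i+1}$ has mean $\omega_i/2$ for both $dF_i$ and $dF_{i+1}$. As $P_i$ is a convex combination of these two measures, $y_i$ has $P_i$-mean $(A+B)/2$. Moreover,
$$\frac{dy_i}{dP_i}=\frac{2(z-\bar z)}{1-\bar z^2},\qquad\text{where } z=\frac{f_i-f_{i+1}}{f_i+f_{i+1}},\quad \bar z=\frac{M_i-M_{i+1}}{M_i+M_{i+1}},$$
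and $|z|\leq\tau$. If $|\bar z|=\tau$, then $y_i$ is constant. Otherwise, the periodic function $y_i$ crosses every interval $J$ in its range both upwards and downwards. Thus
\begin{equation}\label{eqcross}
P_i(y_i\in J)\geq|J|\,\frac{1-\bar z^2}2\Big(\frac1{\tau-\bar z}+\frac1{\tau+\bar z}\Big)\geq\frac{|J|}\tau .
\end{equation}
In both cases the quantile function $\psi:[0,1]\to\R$ of $y_i$ with respect to $P_i$ is $\tau$-Lipschitz. With $\psi_0(s)=A+\tau s$, the difference $\psi-\psi_0$ is nonincreasing and has mean zero. So $A\leq\psi\leq B$. Let $\Lambda'$ be a nonincreasing choice of slopes of $\Lambda$. By concavity, and by Chebyshev's integral inequality for two nonincreasing functions,
$$\int_0^1\big(\Lambda(\psi)-\Lambda(\psi_0)\big)\geq\int_0^1\Lambda'(\psi)(\psi-\psi_0)\geq0 .$$
This is \eqref{eqside}.

Suppose that equality holds in \eqref{eqside}. Then one of the two monotone factors is constant. If $\Lambda'(\psi)$ were constant, a single supporting line would agree with $\Lambda$ on all of $[A,B]$, which is impossible for $m\geq2$. So $\psi=\psi_0$, and \eqref{eqcross} is an equality for $J=[A,B]$. Hence $M_i=M_{i+1}$ and $f_{i+1}=t^{\pm1}f_i$. The function $y_i$ falls from $B$ to $A$ on a single arc, which is $I_i^+$, and it rises back on the complementary arc $I_{i+1}^-$.

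\textit{Step 2: a fixed point.} Put $\sigma=\sum_if_i/[m]$ and $w_i=(f_i+f_{i+1})/\sigma$. We have $y-A=B(1-t)\sum_jt^jb_j(y)$ on $[A,B]$. With Lemma \ref{lemmajor} this gives, at almost every point,
\begin{align}
\sum_iw_i\Lambda(y_i)-\frac{Y-pA}{B(1-t)}&=\sum_{i,j}(w_i-t^j)\,b_j(y_i)\notag\\
&\leq\sum_{i,j}(w_i-t^j)_+\leq\sum_{i,j}(w_i^*-t^j)_+ .\label{eqpoint}
\end{align}
To evaluate the last sum, take $w=w^*$ and let $y_i$ be the midpoint of $J_j$ whenever $w_i^*=t^j$. For these numbers both inequalities are equalities. Also $\sum y_i=B(1+t)[m]=1$, and $\sum w_i^*\Lambda(y_i)=2[m]\bar\Lambda$ because $|J_j|=\tau t^j/[m]$. Since $\sum w_i=2[m]$, we can therefore rewrite \eqref{eqpoint} as
$$\sum_iw_i\big(\Lambda(y_i)-\bar\Lambda\big)\leq\frac{Y-1}{B(1-t)} .$$
Multiply by $\sigma$ and integrate over $[0,1]$. By \eqref{eqside} the integral of the left-hand side is nonnegative. Hence $Y\geq1$.

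\textit{Step 3: equality.} If $Y=1$, then \eqref{eqside} is an equality for every $i$, and \eqref{eqpoint} consists of equalities almost everywhere. By Step 1, at almost every point $y_i$ lies in the interior of some $J_j$. The first equality in \eqref{eqpoint} then forces $w_i=t^j$. The second equality holds for each $j$ separately, and it shows that every value $t^j$ occurs exactly twice among the $w_i$. As $f_{i+1}=t^{\pm1}f_i$, the number $w_i$ records which two consecutive levels of the cyclic sequence $(f_i)$ are joined by the side $i$. So this sequence has exactly one local minimum, and the two sides next to it are those with $w_i=t^{m-1}$.

It follows that $I_i^+\cap I_i^-$ is the part of $I_i^+$ where $y_i\in J_{m-1}$, and also the part of $I_i^-$ where $y_{i-1}\in J_{m-1}$. It is thus a final subarc of $I_i^+$ and an initial subarc of $I_i^-$. Between $x_i^+$ and $x_i^-$ the function $y_i$ falls from $B$ to $Bt^{m-1}$, and there $dy_i=(1-t^{-1})\,dF_i$. So $F_i$ increases by
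$$B(1-t^{m-1})\frac t{1-t}=\theta_p(t).\qedhere$$
\end{proof}

\section{Entropy of triangulations and growth of maps}\label{sectmaps}
We now add up the inequalities of Section \ref{secteuler}.

\begin{Thm}\label{thmtriang}
Let $K$ be a triangulation of $X$, and let $d$ be an invariant metric on $\tilde V$ with finite critical exponent $h$. For a triangle $T$ of $K$ let $a_T,b_T,c_T$ be the distances between the vertices of a lift. Then
$$\sum_T\frac1{Q_h(a_T,b_T,c_T)}\geq2g-2,$$
where a term is read as $0$ if one of the three distances vanishes.
\end{Thm}
\begin{proof}
If two vertices of a lift of $T$ coincide, then $\Omega(T)=0$. Otherwise Proposition \ref{proptriangle} with $t_{ij}=e^{-hd(v_i,v_j)}$ gives $\Omega(T)\leq2/Q_h(a_T,b_T,c_T)$. Now apply Lemma \ref{lemsum}.
\end{proof}

On a metric surface the three distances are at most the lengths of the sides. As $1/Q_h$ is increasing in each variable, the version in the introduction follows.

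\begin{Cor}\label{corperim}
If in addition $K$ has $n$ vertices and $a_T+b_T+c_T\leq3L$ for every $T$, then $n\sinh^2(hL/2)\geq3g-3$.
\end{Cor}
\begin{proof}
The function $\log\coth$ is convex and decreasing. With the inequality between arithmetic and geometric means this gives
$$Q_h(a_T,b_T,c_T)\geq3\coth^2(hL/2)-1=2+3/\sinh^2(hL/2).$$
There are $2n+4g-4$ triangles, so $2n+4g-4\geq(2g-2)\big(2+3/\sinh^2(hL/2)\big)$.
\end{proof}

\begin{Thm}\label{thmmaps}
Let $K$ be a map on $X$ with $n$ vertices, in which every face $D$ is a triangle or has an even number $p_D\geq4$ of sides. Then
\begin{equation}\label{eqmaps}
\sum_Dp_D\,\theta_{p_D}\big(1/\lambda(K)\big)\leq n .
\end{equation}
If all faces have $p$ sides and the mean degree is $q$, then $\lambda(K)\geq\lambda(p,q)$, with equality if and only if all vertices have the same degree.
\end{Thm}
\begin{proof}
Use the graph metric on $\tilde V$ and put $t=1/\lambda(K)$. By Lemma \ref{lemsum} we have $t<1$. The same lemma, together with Propositions \ref{proptriangle} and \ref{propeven}, gives
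$$4g-4=\sum_D\Omega(D)\leq\sum_D\big(p_D-2-2p_D\theta_{p_D}(t)\big).$$
By \eqref{eqeuler} this is \eqref{eqmaps}. If all faces have $p$ sides it reads $q\theta_p(t)\leq1$, which means $\lambda(K)\geq\lambda(p,q)$. If moreover all degrees are equal, then equality holds by Section \ref{sectreg}.

Conversely, assume that $q\theta_p(t)=1$. Then every face of $\tilde K$ attains its bound, so its functions have angle $1/q$. Fix $v\in\tilde V$. For an edge from $v$ to a vertex $w$, the set $\{f_w>f_v\}$ is an arc. Assign to the edge the value of $F_v$ at the initial point of this arc. This value in $\R/\Z$ increases by $1/q$ each time we pass to the next edge around $v$. After a full turn it is back where it started. So $\deg(v)/q$ is a positive integer, and in particular $\deg(v)\geq q$. As $q$ is the mean degree, all degrees are equal to $q$.
\end{proof}

As for graphs, a lower bound on the growth gives a bound of Moore type.

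\begin{Cor}
Let $K$ be a map on $X$ of mean degree $q$ whose faces all have $p$ sides, where $p=3$ or $p\geq4$ is even. If every noncontractible closed walk in $K$ has more than $2r$ edges, where $r$ is a positive integer, then $K$ has at least $\lambda(p,q)^r$ vertices.
\end{Cor}
\begin{proof}
A ball of radius $r$ in $\tilde V$ projects injectively, so it has at most $n$ elements. A ball of radius $jr$ then has at most $n^j$ elements, and $\lambda(K)^r\leq n$.
\end{proof}

\section{Entropy and packing density}\label{sectpack}

\subsection{Arbitrary length metrics}
The next lemma replaces the Delaunay triangulation, which need not exist for a general length metric.

\begin{Lem}\label{lemnet}
Let $S$ be a metric surface, let $P\subset S$ be a nonempty finite set of packing density at most $\rho$, and let $\delta>0$. There is a triangulation with vertex set $P$ such that the endpoints of each lifted edge have distance at most $2\rho+7\delta$ in $\tilde S$.
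\end{Lem}
\begin{proof}
Choose a simplicial triangulation $K_0$ whose vertices include $P$ and whose lifted triangles have diameter less than $\delta$. Let $x_1,\dots,x_N$ be its vertices and put $\eta=\delta/4N$. For $z\in\tilde S$ let $\phi(z)\leq\rho$ be the distance from $z$ to the preimage $\tilde P$ of $P$.

We construct piecewise linear forests $P=W_0\subset W_1\subset\dots\subset W_N$ in which every tree contains exactly one point of $P$. For a point $z$ in the preimage of $W_j$, let $r(z)\in\tilde P$ be the root of its tree. We arrange that $x_j\in W_j$ and
\begin{equation}\label{eqforest}
d(z,r(z))\leq\phi(z)+4j\eta .
\end{equation}
Suppose that $W_{j-1}$ is given. A shortest path from $x_j$ to $P$ is a simple arc. Approximate it by a simple piecewise linear arc with the same endpoints, so closely that corresponding points of the lifts are within $\eta$. Add this arc to $W_{j-1}$, up to the first point where it meets $W_{j-1}$. Along the lifted shortest path, $\phi$ decreases at unit speed. So if $z$ lies on a lift of the added arc and $z'$ is the end of this lift, then $d(z,z')\leq\phi(z)-\phi(z')+4\eta$. This proves \eqref{eqforest} by induction.

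Let $K_1$ be a subdivision of $K_0$ which contains $W_N$ as a subcomplex. We extend $W_N$ to a spanning forest $W$ of $K_1$ with the same roots. First we attach the missing vertices on edges of $K_0$ by paths along these edges. Then we attach the missing vertices in each triangle of $K_0$ by paths within this triangle. Now $d(z,r(z))\leq\rho+3\delta$ for every lifted vertex $z$. Hence $d(r(z),r(z'))\leq2\rho+7\delta$ if $z$ and $z'$ are adjacent.

Contract every tree of $W$ to its root. This gives a map with vertex set $P$ whose edges satisfy the required bound and whose faces have one, two or three sides. Suppose that some face has fewer than three sides. As $X$ is neither a sphere nor a projective plane, a side of this face separates it from a different face, and the two faces are not both monogons. Deleting this edge merges them into a face with one, two or three sides. After finitely many deletions we arrive at a triangulation.
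\end{proof}

\begin{Thm}\label{thmcover}
If a metric surface $S$ of genus $g\geq2$ is covered by $n$ closed balls of radius $\rho$, then
$$n\sinh^2\big(h(S)\rho\big)\geq3g-3 .$$
If $n$ divides $12(g-1)$, equality is attained by a metric of curvature $+1$ with cone points, and the bound is also optimal among smooth Riemannian metrics.
\end{Thm}
\begin{proof}
Apply Lemma \ref{lemnet} to the centres of the balls, apply Corollary \ref{corperim} with $L=2\rho+7\delta$, and let $\delta\to0$. This proves the inequality.

Let $n$ divide $12(g-1)$ and put $q=6+12(g-1)/n$. By Proposition \ref{propeek} there is a triangulation $K$ with $n$ vertices, all of degree $q$. Insert a new vertex in each triangle, join it to the three corners by segments of length $\pi/2$, and delete the old edges. Each face is now a quadrilateral of perimeter $2\pi$ with old vertices at two opposite corners. Fill it with a unit hemisphere, and call the resulting metric surface $S$.

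Every point of a hemisphere is within $\pi/2$ of one of two given antipodal boundary points. So the balls of radius $\rho=\pi/2$ about the old vertices cover $S$. A hemisphere gives no shortcut between points of its boundary. Hence the distance in $\tilde S$ between old vertices is $\pi$ times their distance in $\tilde K$, and $h(S)=\frac1\pi\log\lambda$ with $\lambda+\lambda^{-1}=q-4$. Therefore
$$n\sinh^2\big(h(S)\rho\big)=\frac n4(\lambda+\lambda^{-1}-2)=\frac n4(q-6)=3g-3 .$$

The cone angles of $S$ are $3\pi$ and $q\pi$. So its length element is a continuous nonnegative multiple $\varphi\,ds$ of a smooth one. Replace $\varphi$ by a smooth positive function between $\varphi$ and $\varphi+\epsilon$. This does not increase the entropy, and the packing density of the old vertices tends to $\pi/2$ as $\epsilon\to0$.
\end{proof}

In this example the edges of $K$ can be realized by half great circles of length $\pi$. Then Theorem \ref{thmtriang} is an equality as well.

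\subsection{Flat surfaces and branched coverings}
A \textit{flat surface} is $X$ with a Euclidean metric that has finitely many cone points, all of angle greater than $2\pi$. This includes translation and half-translation surfaces. If there are $n$ cone points, their mean angle is $2\pi(k+1)$ with $k=(2g-2)/n$. Let $\rho(S)$ be their packing density.

We normalize the metric on the Gromov boundary of $\tilde S$ as in \cite{Dan}. Its Hausdorff dimension is then $2\delta_{\inf}h(S)/\log2$, where $\delta_{\inf}$ is the infimal hyperbolicity constant of $\tilde S$; this is a theorem of Coornaert \cite{Coo}. Moreover $\rho(S)/2\leq\delta_{\inf}\leq2\rho(S)$ by \cite[Proposition 4.1]{Dan}.

\begin{Thm}\label{thmflat}
Let $S$ be a flat surface of area $1$, mean cone angle $2\pi(k+1)$ and entropy $h$.
\begin{enumerate}[(1)]
\item $\sqrt3\,h\rho(S)\geq\arcosh(1+3k)$.
\item The Hausdorff dimension of the Gromov boundary of $\tilde S$ is at least
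$$\frac{\arcosh(1+3k)}{\sqrt3\log2}.$$
\item For every $x>0$,
$$h^2\geq\sqrt3\,(g-1)\,x^2\Big(1-\frac{e^x-1}{2k}\Big).$$
In particular $h^2\geq(\sqrt3-o(1))(g-1)\log^2k$ as $k\to\infty$.
\end{enumerate}
\end{Thm}
\begin{proof}
We use a Delaunay triangulation whose vertices are the cone points \cite[Section 4]{MS}. Its triangles are Euclidean and have circumradius at most $\rho(S)$. The two angles opposite to an edge add up to at most $\pi$.

A triangle of circumradius $R$ has perimeter at most $3\sqrt3R$. So (1) is Corollary \ref{corperim} with $L=\sqrt3\rho(S)$, and (2) follows from (1).

For (3) put $L=x/h$, and call a triangle \textit{large} if all its sides are at least $L$. The numbers $1-2/Q_h(a_T,b_T,c_T)$ are positive. By Theorem \ref{thmtriang} and \eqref{eqeuler} their sum is at most $2n$. A triangle which is not large has $Q_h\geq2\coth(x/2)$, so it contributes at least $2/(1+e^x)$. Hence the number of large triangles is at least
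\begin{equation}\label{eqlarge}
2n+4g-4-n(1+e^x)=(4g-4)\Big(1-\frac{e^x-1}{2k}\Big).
\end{equation}

For a triangle $T$ with sides $\ell_1\leq\ell_2\leq\ell_3$ and opposite angles $\alpha_i$ put
$$A_L(T):=\frac14\sum_i\min(\ell_i,L)^2\cot\alpha_i .$$
As a function of $L^2$ this starts at $0$, increases up to $\ell_2^2$, is linear between $\ell_2^2$ and $\ell_3^2$, and equals the area of $T$ from there on. So $A_L(T)\geq0$. If $T$ is large, then $A_L(T)\geq\sqrt3L^2/4$, because $\sum\cot\alpha_i\geq\sqrt3$. The cotangents of the two angles opposite to an edge have a nonnegative sum. Collecting terms by edges, we see that $\sum_TA_L(T)$ is at most the area of $S$. So the number of large triangles is at most $4h^2/(\sqrt3x^2)$, and comparison with \eqref{eqlarge} proves the inequality. For the last assertion take $x=\log k-\log\log k$.
\end{proof}

\begin{Rmk}
Every stratum of translation surfaces with all zeros of order $k$ contains a surface tiled by equilateral triangles whose vertices are exactly the zeros \cite{BG}. For such a surface the side length is $\sqrt3\rho$. By \cite[Lemma 3.2]{CP}, the number $x_k=\sqrt3h\rho$ is determined by $k\sum_ve^{-x_k|v|}=1$, where $v$ runs over the nonzero vectors of the triangular lattice of side $1$. Thus $x_k=\log(6k)+o(1)$, and for area $1$ we have $h^2=\sqrt3(g-1)(1+1/k)x_k^2$. As $k\to\infty$, uniformly in the number of zeros, part (1) is therefore sharp up to an additive $o(1)$, part (2) up to a bounded factor, and part (3) up to a factor $1+o(1)$.
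\end{Rmk}

Dankwart's upper bound for the entropy of a branched covering is logarithmic in the combinatorics of the covering, and he gave examples in which logarithmic growth occurs \cite[Section 5]{Dan}. We finish by showing that large mean ramification always forces it.

\begin{Cor}
Let $S'\to S$ be a finite branched covering of a metric surface, and give $S'$ the lifted length metric. Let $P\subset S$ be a nonempty finite set of packing density $\rho$ which contains the branch values, and let $m$ be the mean local degree at the points above $P$. Then
$$h(S')\geq\frac{\arcosh(3m-2)}{2\rho}.$$
\end{Cor}
\begin{proof}
Let $n$ be the number of points above $P$. The closed balls of radius $\rho$ about them cover $S'$. By the Riemann--Hurwitz formula the genus $g'$ of $S'$ satisfies $2g'-2\geq n(m-1)$. Theorem \ref{thmcover} gives $\sinh^2(h(S')\rho)\geq\frac32(m-1)$, which is the claim.
\end{proof}

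\end{document}
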